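\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mon}{\mathcal{M}}

\title[On the minimal annihilator]{On the minimal annihilator with algebraic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $y_0$ satisfy a linear differential equation over a differential field $k$,
and let $G^0$ be the identity component of the differential Galois group.
Bobie\'nski and Gavrilov proved that the linear equation of least degree for
$y_0$, with coefficients algebraic over $k$, is the one whose solutions are
spanned by the orbit $G^0y_0$. We give a short proof of their theorem. The
product of the conjugates of any competing equation is defined over $k$, so it
vanishes on the orbit. As $G^0$ is irreducible, one of the factors vanishes
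there too.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that a function $y_0(t)$ satisfies an equation
\begin{equation}\label{first}
y^{(n)}+a_{n-1}y^{(n-1)}+\dots+a_0y=0
\end{equation}
with $a_i\in k=\bbC(t)$. The same function may satisfy an equation
\begin{equation}\label{second}
y^{(m)}+b_{m-1}y^{(m-1)}+\dots+b_0y=0
\end{equation}
of smaller degree (that is, order), once the $b_i$ are allowed to be algebraic
over $k$. Bobie\'nski and Gavrilov \cite[Theorem 1]{bg} found the equation
(\ref{second}) of least degree. Its solutions are spanned by the orbit of $y_0$
under the identity component $G^0$ of the differential Galois group $G$ of
(\ref{first}). Their result holds over every differential field $k$ of
characteristic zero whose constants are algebraically closed, and we prove it in
this generality as Theorem \ref{main}.

The difficulty is that $G$ acts on the Picard-Vessiot field $E$ of
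(\ref{first}), while the $b_i$ need not lie in $E$. The proof in \cite{bg}
introduces the Picard-Vessiot field of the minimal equation, and embeds it in $E$
by means of the Galois group of a compositum and the theory of linear
differential ideals. Two shorter routes are offered by the general theory
\cite{magid,ps}. One may show that the Galois group over the algebraic closure
$k^a$ is $G^0$, and then use the correspondence between invariant subspaces and
right factors, for which see \cite{singer}. Or one may show by Galois descent that
the minimal equation has its coefficients in $E\cap k^a$, and then identify this
field with $E^{G^0}$. Each route has to establish that $G^0$ acts on the $b_i$
and fixes them.

We eliminate the $b_i$ instead. The product of (\ref{second}) with its
conjugates is a \emph{nonlinear} equation with coefficients in $k$, to which $G$
applies directly. Hence the orbit $G^0y_0$ is covered by finitely many subspaces
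of dimension at most $m$, and being irreducible it lies in one of them. This is
the whole proof of minimality. No automorphism is extended beyond $E$, no second
Picard-Vessiot field or differential Galois group appears, and the field
$E\cap k^a$ plays no role. From the differential Galois correspondence we keep
only the equality $E^G=k$, and this is not used for the lower bound on $m$.

The devices involved are classical. For $m=1$, products of conjugates underlie
the relation between algebraic solutions of the Riccati equation and
semi-invariants which split into linear factors, see Singer and Ulmer \cite{su}.
Nonlinear equations of lowest order for a solution of (\ref{first}) were studied
through Picard-Vessiot theory by Goldman \cite{goldman}. For factorization over
$k^a$, where conjugate operators are a standard tool, see Compoint and Weil
\cite{cw} and the sequel \cite{cpw}. The theorem and the Wronskian construction
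below are due to \cite{bg}; what we contribute is the argument for minimality.

The proof is given in section \ref{sec:gen}, where we also recover the
formulation for Fuchsian equations (Theorem \ref{th:fuchs}). In section
\ref{sec:ex} the product of conjugates is computed in an example.

\section{Statement and proof of the result}
\label{sec:gen}

From now on $k$ is any differential field of characteristic zero whose field of
constants $C$ is algebraically closed. Fix an equation (\ref{first}) with
$a_i\in k$ and a Picard-Vessiot extension $E$ for it. Write $S\subset E$ for the
$n$-dimensional $C$-space of solutions, and $G$ for the group of differential
automorphisms of $E$ over $k$. Let $E^a$ be an algebraic closure of $E$, and
$k^a$ the algebraic closure of $k$ inside it. We differentiate only elements of
$E$, so $E^a$ is needed merely as a field. Fix $y_0\in S$, $y_0\neq0$. (For
$y_0=0$ the minimal equation is $y=0$, of degree zero.)

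\begin{definition}[\cite{bg}]
An annihilator of $y_0$ of degree $m\geq0$ is an operator
$$
M(y)=y^{(m)}+b_{m-1}y^{(m-1)}+\dots+b_0y,\qquad b_i\in k^a,
$$
with $M(y_0)=0$. It is called minimal if $m$ is as small as possible.
\end{definition}

Besides the Galois theory of finite field extensions, we use three basic facts.
They are already needed in \cite{bg} to set up the statement.
\begin{itemize}
\item[(a)] $G$ is a Zariski closed subgroup of $GL(S)$, and its fixed field
$E^G$ is $k$ \cite[Theorem 1.27]{ps}.
\item[(b)] The identity component $G^0$ has finite index in $G$ and is
irreducible: it is not a finite union of proper closed subsets
\cite[\S7.3]{hum}.
\item[(c)] If $u_1,\dots,u_s\in E$ are linearly independent over $C$, their
Wronskian $W(u_1,\dots,u_s)=\det\big(u_j^{(i-1)}\big)_{1\leq i,j\leq s}$ is not
zero \cite[Lemma 1.12]{ps}.
\end{itemize}

Let $V\subset S$ be the $C$-span of $G^0y_0$, and complete $y_0$ to a basis
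$y_0,\dots,y_{d-1}$ of $V$. By (c) we may put
\begin{equation}\label{minimal}
\widetilde{L}(y)=\frac{W(y_0,\dots,y_{d-1},y)}{W(y_0,\dots,y_{d-1})}.
\end{equation}
This operator is monic of degree $d$ and vanishes on $V$. (In \cite{bg} the
variable $y$ is placed in the first column, which changes only the sign.)

\begin{theorem}[Bobie\'nski--Gavrilov]
\label{main}
The coefficients of $\widetilde{L}$ are algebraic over $k$, and $\widetilde{L}$
is the unique minimal annihilator of $y_0$.
\end{theorem}

\begin{proof}
We first check that $\widetilde{L}$ is an annihilator. Up to sign, each of its
coefficients $b$ is a quotient of two $d\times d$ minors of the matrix
$\big(y_j^{(i)}\big)_{0\leq i\leq d,\;0\leq j<d}$. An element $g\in G^0$
preserves $V$ and multiplies all these minors by $\det(g|_V)$, so it fixes $b$.
By (b) the orbit $Gb$ is finite, and by (a) the polynomial
$\prod_{c\in Gb}(X-c)$ has its coefficients in $k$. Thus $b\in k^a$.

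Now let $M$ be any annihilator of $y_0$, of degree $m$. Its coefficients lie in
a finite Galois extension $K\subset k^a$ of $k$. Let $M_1=M,M_2,\dots,M_r$ be
the operators obtained by applying the elements of $Gal(K/k)$ to these
coefficients, and form the ordinary product
\begin{equation}\label{norm}
N(y)=M_1(y)\,M_2(y)\cdots M_r(y).
\end{equation}
It is a polynomial in the indeterminates $y,y',\dots,y^{(m)}$, and its
coefficients lie in $k$ because $Gal(K/k)$ permutes the factors. Since
$N(y_0)=0$, we get
$$
N(gy_0)=g\big(N(y_0)\big)=0\qquad\text{for all } g\in G.
$$
A product in the field $E^a$ vanishes only if a factor does, so $G^0$ is the
union of the sets
$$
Z_j=\{g\in G^0: M_j(gy_0)=0\},\qquad j=1,\dots,r.
$$
Each $Z_j$ is closed, being defined by the condition that $gy_0$ belong to a
$C$-linear subspace of $S$. By (b) some $Z_j$ is all of $G^0$, and therefore
$$
M_j(y_0)=M_j(y_1)=\dots=M_j(y_{d-1})=0 .
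$$
If $m<d$, these equalities are a nontrivial linear relation over $E^a$ among the
rows of $W(y_0,\dots,y_{d-1})$, contrary to (c). Hence $m\geq d$, and
$\widetilde{L}$ is minimal.

Finally, if $M\neq\widetilde{L}$ had degree $d$, then $M-\widetilde{L}$ divided
by its leading coefficient would be an annihilator of degree less than $d$.
\end{proof}

In the applications to Abelian integrals made in \cite{bg}, the space $V$ is
found from the monodromy. For completeness we recall how this is done
\cite[Lemma 1 and Theorem 2]{bg}. Let $k=\bbC(t)$, let (\ref{first}) be
Fuchsian, and take for $S$ the germs of solutions at a regular point. By
Schlesinger's theorem \cite[Theorem 5.8]{ps}, the monodromy group
$\mon\subset GL(S)$ is a Zariski dense subgroup of $G$. A subspace of $S$ is
called \emph{virtually invariant} if it has only finitely many images under
$\mon$.

\begin{theorem}[Bobie\'nski--Gavrilov]
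\label{th:fuchs}
For a Fuchsian equation, the solution space of the minimal annihilator of $y_0$
is the smallest virtually invariant subspace containing $y_0$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} the solution space is $V$. It is virtually invariant,
because $G^0$ preserves it and has finite index. Let $U\ni y_0$ be any virtually
invariant subspace, with distinct images $U_1=U,\dots,U_s$. The sets
$\{g\in G: gU=U_j\}$ are closed and disjoint. Their union contains $\mon$, so it
is $G$. The connected group $G^0$ lies in the set containing the identity, whence
$G^0y_0\subset U$ and $V\subset U$.
\end{proof}

\section{An example}
\label{sec:ex}

For $\alpha\in\bbC\setminus\mathbb{Q}$, the Fuchsian equation
$$
(t^2-1)y''+ty'-\alpha^2y=0
$$
has the solutions $y_\pm=(t\pm\sqrt{t^2-1})^\alpha$, with branches chosen so
that $y_+y_-=1$. The solution $y_+$ has the annihilator
$M(y)=y'-\alpha y/\sqrt{t^2-1}$, and the product (\ref{norm}) reads
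$$
N(y)=(y')^2-\frac{\alpha^2y^2}{t^2-1},\qquad
N(c_+y_++c_-y_-)=-\frac{4\alpha^2c_+c_-}{t^2-1}.
$$
The zeros of $N$ in $S$ form the two lines $\bbC y_+$ and $\bbC y_-$. A loop
around $t=1$ exchanges them, so the full orbit $Gy_+$ spans $S$. The irreducible
set $G^0y_+$ stays in one line, and $d=1$.

A large loop multiplies $y_\pm$ by $e^{\pm2\pi i\alpha}$, which is not a root of
unity. No other line is therefore virtually invariant, and by Theorem
\ref{th:fuchs} the degree cannot be reduced for a solution with $c_+c_-\neq0$.

\begin{thebibliography}{9}

\bibitem{bg} M. Bobie\'nski, L. Gavrilov,
\emph{On the reduction of the degree of linear differential operators},
arXiv:1003.0629 (2010).

\bibitem{cpw} \'E. Compoint, M. van der Put, J.-A. Weil,
\emph{Effective descent for differential operators}, arXiv:1001.0153.

\bibitem{cw} \'E. Compoint, J.-A. Weil,
\emph{Absolute reducibility of differential operators and Galois groups},
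J. Algebra \textbf{275} (2004), 77--105.

\bibitem{goldman} L. Goldman,
\emph{Lowest order equation for zeros of a homogeneous linear differential
polynomial}, Illinois J. Math. \textbf{2} (1958).

\bibitem{hum} J. E. Humphreys, \emph{Linear Algebraic Groups},
Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{magid} A. R. Magid, \emph{Lectures on Differential Galois Theory},
University Lecture Series 7, Amer. Math. Soc., 1994.

\bibitem{ps} M. van der Put, M. F. Singer,
\emph{Galois Theory of Linear Differential Equations},
Grundlehren der mathematischen Wissenschaften 328, Springer, 2003.

\bibitem{singer} M. F. Singer,
\emph{Testing reducibility of linear differential operators: a group theoretic
perspective}, Appl. Algebra Engrg. Comm. Comput. \textbf{7} (1996), 77--104.

\bibitem{su} M. F. Singer, F. Ulmer,
\emph{Liouvillian and algebraic solutions of second and third order linear
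differential equations}, J. Symbolic Comput. \textbf{16} (1993), 37--73.

\end{thebibliography}

\end{document}
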